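\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\I}{\mathrm{I}_\mu}
\newcommand{\II}{\mathrm{II}_\mu}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
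\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\evb}{\overline{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title[Stringy Chow rings of regular weighted blow-ups]{Stringy Chow rings of weighted blow-ups along arbitrary regular centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the integral stringy Chow ring of a tame regular weighted blow-up of a smooth separated tame Deligne--Mumford quotient stack over any field, and we decide when this ring is finitely generated. For the blow-up of a variety we determine exactly when the fundamental classes of the twisted sectors generate it. Kuang, Liu, Webb and Xu answered this question for split centers. Their criterion fails for general centers, and the correct one depends on the arithmetic of the weights.
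\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{stringy Chow ring} $A^*_{st}(X)$ of Abramovich--Graber--Vistoli \cite{AGV02} is the algebraic and integral form of the Chen--Ruan cohomology \cite{CR} of a smooth Deligne--Mumford stack $X$. This article is about its behavior under a weighted blow-up $\cX\to X$ with smooth center $i\colon Y\to X$.

The ordinary Chow ring of $\cX$ was found by Arena--Obinna \cite{AO}, and its K-theory by Arena--Cela--Landi--Pernice \cite{ACLP}. For $X$ a variety in characteristic zero, Kuang--Liu--Webb--Xu \cite{KLWX} computed $A^*_{st}(\cX)$ from a general result on quotients by diagonalizable groups, which extends \cite{BCS, GHK}. They then proved that the fundamental classes of the twisted sectors generate $A^*_{st}(\cX)$ over $A^*(\cX)$ if and only if $i^*\colon A^*(X)\to A^*(Y)$ is surjective \cite[Thms 1.1.2, 3.3.5]{KLWX}. Their theorem assumes that some weight exceeds $1$, so that there are twisted sectors. It also assumes that the center is \emph{split}, by which we mean \cite[Assumption 3.1.4]{KLWX}: the center is a transverse intersection of globally defined subvarieties, each carrying one weight. This is restrictive, since it forces the normal bundle of $Y$ to split. We remove the splitting hypothesis. We also compute the ring when $X$ is itself a stack, as is needed to iterate weighted blow-ups.

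\subsection{Results}
Throughout, we require only that the center be regular, with weights invertible in the ground field (Assumption \ref{a:regular}).

Suppose first that $X$ is a smooth variety and $Y$ is connected. The weighted normal bundle is a sum $\bigoplus_{a\in W}N_a$, where $W$ is the set of distinct weights. The sectors of $\cX$ are indexed by rational numbers $x\in[0,1)$, and we write $e_x$ for their fundamental classes. For real numbers $x,y,z$ put
\begin{equation}\label{eq:W}
W_x=\{a\in W: ax\in\ZZ\},\qquad
W_{y,z}=\{a\in W: \lceil ay\rceil+\lceil az\rceil>\lceil a(y+z)\rceil\}.
\end{equation}
We call $W$ \emph{admissible} if every $x\in(0,1)$ with $|W_x|\geq2$ can be written as $x=y+z$ with $y,z>0$ and $|W_{y,z}|\leq1$. This is a finite check. Pairwise coprime sets and sets with two elements are admissible. So is $\{2,3,4\}$, while $\{2,4,5\}$ is not.

\begin{theorem}[Theorem \ref{thm:criterion}]\label{thm:A}
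Let $X$ be a smooth variety, let $Y$ be connected, and suppose $W\neq\{1\}$. The classes $e_x$ generate $A^*_{st}(\cX)$ as an $A^*(\cX)$-algebra if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $i^*\colon A^*(X)\to A^*(Y)$ is surjective;
\item[(b)] $W$ is admissible, and for each $a\in W\setminus\{1\}$ the single class $c_{top}(N_a)$ generates $A^*(Y)$ as an $A^*(X)$-algebra.
\end{enumerate}
\end{theorem}

For a split center (b) implies (a), and we recover the criterion of \cite{KLWX}. In general that criterion is false, already for a conic in $\PP^3$ with weights $1$ and $2$. In fact (b) occurs without (a), on a smooth projective variety, for \emph{every} admissible $W$ with at least two elements (Proposition \ref{prop:sharp}). We also compute the group of indecomposables of $A^*_{st}(\cX)$, treat disconnected centers, and show that in case (a) the presentation given in \cite{KLWX} holds with no splitting hypothesis.

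Now let $X$ be any orbifold in the sense of Section \ref{s:conventions}; its stabilizers need not be abelian. Write $\I$ for the cyclotomic inertia stack. In Section \ref{s:description} we define a ring $\cS=\bigoplus_x A^*(\I Y)[t]\,e_x$ and polynomials $P_x\in A^*(\I Y)[t]$ by explicit formulas that involve only $Y$ and the bundles $N_a$.

\begin{theorem}[Theorem \ref{thm:formula}]\label{thm:B}
The ring $A^*_{st}(\cX)$ is the quotient of the ring
\[
\Big\{\Big(\gamma,\ \sum_x q_x(t)e_x\Big)\in A^*_{st}(X)\times\cS\ :\ i^*\gamma=q_0(0)\Big\}
\]
by the ideal of all elements $\big(i_*q_0(0),\ \sum_xP_xq_xe_x\big)$ with $q_x\in A^*(\I Y)[t]$.
\end{theorem}

The untwisted part of this statement is the formula of \cite{AO}, and the case of a variety is \cite[Prop 3.2.4]{KLWX}. The sectors of a weighted blow-up of a symplectic orbifold were described in \cite[Lem 2.3]{CDW}. Our proof follows the strategy of Goldin--Holm--Knutson \cite{GHK} for torus quotients, in which a larger ring surjects onto the stringy ring and is computed by restriction to a fixed locus. We apply it to the deformation to the weighted normal cone of Quek--Rydh \cite{QR}.

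Theorem \ref{thm:B} settles the question of finite generation.

\begin{theorem}[Theorem \ref{thm:finite}]\label{thm:C}
Let $X$ be an orbifold, and suppose that each component of $Y$ has a weight greater than $1$. Then $A^*_{st}(\cX)$ is a finitely generated $A^*(\cX)$-algebra if and only if $A^*_{st}(X)$ and $A^*_{st}(Y)$ are finitely generated $A^*(X)$-algebras.
\end{theorem}

On the way we extend the product formula of \cite[Sec 2]{KLWX} from diagonalizable quotients to all orbifolds with abelian stabilizers (Corollary \ref{cor:abelian}).

\subsection{Conventions and notation}\label{s:conventions}
We work over an arbitrary field $k$. Varieties are irreducible. An \emph{orbifold} is a smooth separated tame Deligne--Mumford stack of finite type over $k$ that is the quotient of an algebraic space by some $GL_r$. All Chow rings are the integral Chow rings of quotient stacks \cite{EG}, for which the formalism of \cite[Ch.~1--8]{fulton} is available. The fractional part of $u$ is $\{u\}$. For a vector bundle $F$ of rank $r$ and an integer $a$ we set
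\[
\be(F,a)=c_r(F)+at\,c_{r-1}(F)+\dots+(at)^r .
\]
This is $c_{top}(F\otimes\sO(a))$ on the product with $B\Gm$, where $t=c_1(\sO(1))$.

\section{Stringy Chow rings}\label{s:stringy}

We shall need the stringy product on certain Artin stacks. The setting of this section consists of
\begin{itemize}
\item an orbifold $X$;
\item an integer $n\geq2$, invertible in $k$, that annihilates all stabilizers of $X$;
\item a smooth stack $\cZ$ with a quasi-affine morphism of finite type to $X\times B\Gm$.
\end{itemize}
The line bundle on $\cZ$ given by the map to $B\Gm$ is denoted $\sO(1)$. One may take $\cZ=X$ with $\sO(1)$ trivial. One may also replace $\cZ$ by an open substack, a smooth closed substack, or the total space of a vector bundle.

\subsection{Cyclotomic inertia stacks and twisted maps}
Put $\Lambda=\frac1n\ZZ\cap[0,1)$. For $u\in\Lambda$, the character $\lambda\mapsto\lambda^{nu}$ of $\mu_n$ is said to have \emph{age} $u$. Let $\cC$ be the root stack of $\PP^1_k$ of order $n$ at each of $0,1,\infty$, with gerbes $\Sigma_1,\Sigma_2,\Sigma_3$. Fix isomorphisms $\sigma_j\colon B\mu_n\to\Sigma_j$ under which $\sO(\Sigma_j)$ has age $1/n$.

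By \cite[Sec 3.1]{cadman}, a line bundle on $\cC$ is uniquely of the form $\sO_{\PP^1}(d)\otimes\sO(\sum nu_j\Sigma_j)$ with $u_j\in\Lambda$, and its direct image on $\PP^1$ is $\sO(d)$. It is torsion exactly when $d=-\sum u_j$. Hence for $u,v\in\Lambda$ there is a unique torsion line bundle $L(u,v)$ with ages $u,v$ at $\Sigma_1,\Sigma_2$, and its age at $\Sigma_3$ is $\{-u-v\}$. The direct images of $L(u,v)$ and $L(u,v)(-\Sigma_3)$ have degrees $-\lceil u+v\rceil$ and $-\lfloor u+v\rfloor-1$. Therefore
\begin{equation}\label{eq:h1}
h^1(L(u,v))=\begin{cases}1&\text{if }u+v>1,\\0&\text{otherwise,}\end{cases}
\qquad\qquad h^1\big(L(u,v)(-\Sigma_3)\big)=\lfloor u+v\rfloor .
\end{equation}

Let $T$ be one of $B\mu_n$, $B(\mu_n^2)$, $\cC$. The stack $\Hom(T,\cZ)$ is algebraic and locally of finite type \cite[Thm 1.2]{HR}. Let $\cZ^T$ be the open substack of maps which, on geometric fibers, are constant as maps to the coarse space of $X$ and pull $\sO(1)$ back to a torsion line bundle. Denote the universal family by
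\[
\cZ^T\xleftarrow{\ \pi\ }\cZ^T\times T\xrightarrow{\ f\ }\cZ .
\]
We write $\I\cZ=\cZ^{B\mu_n}$ and $\cK(\cZ)=\cZ^{\cC}$. Composition with $\sigma_j$ defines $ev_j\colon\cK(\cZ)\to\I\cZ$. Following $ev_3$ by the inversion of $\mu_n$ gives $\evb_3$.

The formation of $\cZ^T$ commutes with extension of $k$. By the rigidity lemma $\cZ^T$ maps to the coarse space of $X$, and its formation commutes with \'etale base change on that space. By \cite[Lem 2.2.3]{AV}, local questions therefore reduce to the situation of the next lemma. For finite quotients over $\CC$ the description is familiar from \cite{FG, JKK}.

\begin{lemma}\label{lem:local}
Let $k$ be separably closed and $X=[U/G]$, with $U$ affine and $G$ a finite group annihilated by $n$. Put $\Gamma=G\times\Gm$ and write $\cZ=[V/\Gamma]$ with $V$ quasi-affine. Then
\[
\cZ^T=\coprod_\rho\,[V^{H}/Z_\Gamma(H)],
\]
where $\rho$ runs over the finitely many conjugacy classes of continuous homomorphisms $\pi_1(T)\to G\times\mu_n(k)$, the group $H$ is the image of $\rho$, and $Z_\Gamma(H)$ is its centralizer. Over $V^H$ the universal map is the composition $V^H\times T\to V^H\times BH\to[V/\Gamma]$.
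\end{lemma}

\begin{proof}
Let $C_\rho\to T$ be the connected $H$-torsor defined by $\rho$. It is smooth and proper, so $H^0(C_\rho,\sO)=k$. Hence for any scheme $S$, a morphism from $S\times C_\rho$ to a quasi-affine scheme factors uniquely through $S$.

Consider the stack of $\Gamma$-torsors on $T$ whose associated line bundle is torsion. The stack $\Hom(T,BG)$ is \'etale over $k$, because \'etale covers extend uniquely over nilpotent thickenings. A line bundle on $S\times T$ is, locally on $S$, pulled back from $T$, and the torsion line bundles on $T$ correspond to the characters $\pi_1(T)\to\mu_n(k)$. So our stack of torsors is a disjoint union of classifying stacks, one for each $\rho$. There are finitely many $\rho$, since the prime-to-characteristic fundamental group of $\PP^1\setminus\{0,1,\infty\}$ is topologically generated by inertia generators at $0$ and $1$ \cite[XIII, 2.12]{SGA1}.

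An automorphism of the torsor attached to $\rho$ over $S\times T$ is a map $S\times C_\rho\to\Gamma$ that is equivariant for conjugation by $H$. By the first paragraph this is an $S$-point of $Z_\Gamma(H)$. In the same way, a lift of the torsor to $[V/\Gamma]$ is an $H$-equivariant map $S\times C_\rho\to V$, which is an $S$-point of $V^H$.
\end{proof}

\begin{corollary}\label{cor:local}
The following hold over any field.
\begin{enumerate}
\item The stack $\cZ^T$ is smooth. Evaluation at a $k$-point of $T$ is a finite morphism $\cZ^T\to\cZ$, and the maps $ev_j$ are finite.
\item For a vector bundle $F$ on $\cZ$, the sheaves $R^l\pi_*f^*F$ are vector bundles. They commute with base change and are exact in $F$. For $T=\cC$, restriction makes $\pi_*f^*F$ a subbundle of $\pi_*(f^*F|_{\Sigma_3})$.
\item Let $\cZ'\subset\cZ$ be an open or smooth closed substack with normal bundle $N$. Then $\cZ'^T=\cZ^T\times_\cZ\cZ'$, and its normal bundle in $\cZ^T$ is $\pi_*f^*N$.
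\end{enumerate}
\end{corollary}

\begin{proof}
All the maps in question are defined globally. In (3), the comparison map of normal bundles is adjoint to the derivative $\pi^*N_{\cZ'^T/\cZ^T}\to f^*N$ of $f$. So we may work in the situation of Lemma \ref{lem:local}.

Since $H$ is linearly reductive, $V^H$ is smooth with tangent bundle $(T_V|_{V^H})^H$ \cite[A.8.10]{CGP}. Moreover $Z_\Gamma(H)$ has finite index in $\Gamma$. This gives (1). The pullback of $R^l\pi_*f^*F$ to $V^H$ is $(F|_{V^H}\otimes H^l(C_\rho,\sO))^H$, and the restriction map in (2) is the inclusion of the $H$-invariants into the invariants of a cyclic subgroup. This gives (2). For (3), write $\cZ'=[V'/\Gamma]$. Then $V'^H=V'\cap V^H$, and its normal bundle in $V^H$ is the $H$-invariant part of $N$.
\end{proof}

\subsection{The ring $A^*_{st}(\cZ)$}
For a vector bundle $F$ on $\cZ$, put $\cR(F)=R^1\pi_*(f^*F(-\Sigma_3))$ on $\cK(\cZ)$. By Corollary \ref{cor:local}(2) this is a vector bundle, and there is an exact sequence
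\begin{equation}\label{eq:four}
0\to\pi_*f^*F\to\pi_*(f^*F|_{\Sigma_3})\to\cR(F)\to R^1\pi_*f^*F\to0 .
\end{equation}
The relative tangent sheaf $T_{\cZ/B\Gm}$ is a vector bundle. For $\alpha,\beta\in A^*(\I\cZ)$ define
\begin{equation}\label{eq:star}
\alpha\star_F\beta=\evb_{3*}\Big(ev_1^*\alpha\cdot ev_2^*\beta\cdot c_{top}(R^1\pi_*f^*T_{\cZ/B\Gm})\cdot c_{top}(\cR(F))\Big).
\end{equation}
When $F=0$ we write $\star$ for this product, and $A^*_{st}(\cZ)$ for $A^*(\I\cZ)$ equipped with it. Products twisted by a bundle in this way appear in \cite{GHK} and in \cite{EJK}.

Suppose that $\cZ$ is an orbifold whose stabilizers are annihilated by $n$. Then $A^*_{st}(\cZ)$ is the stringy Chow ring of \cite{AGV02}, in the form recalled in \cite[Sec 2.2]{KLWX}. Indeed, $\I\cZ$ is the cyclotomic inertia stack. The points of $\cK(\cZ)$ are exactly the maps that contract $\cC$ in the coarse space of $\cZ$. One inclusion follows from Lemma \ref{lem:local}; for the other, a contracted map factors through a residual gerbe, on which every line bundle is torsion. Passing to the relative coarse space \cite[Thm 3.1]{AOV} lowers the orders of the three roots and identifies $\cK(\cZ)$ with the stack of three-pointed twisted stable maps of genus and degree zero. This does not change $R^1\pi_*f^*$. Finally, $T_{\cZ/B\Gm}$ is an extension of $T_\cZ$ by $\sO$, and $R^1\pi_*\sO=0$.

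\begin{proposition}\label{prop:restrict}
Let $\cZ'\subset\cZ$ be an open or smooth closed substack with normal bundle $N$, and let $\iota\colon\I\cZ'\to\I\cZ$ be the inclusion. Then
\[
\iota^*(\alpha\star\beta)=\iota^*\alpha\star_N\iota^*\beta .
\]
\end{proposition}

\begin{proof}
By Corollary \ref{cor:local}(3), $\cK(\cZ')$ is the preimage of $\I\cZ'$ under $\evb_3$. The open case follows by flat base change. In the closed case, the excess intersection formula \cite[Thms 6.2, 6.3]{fulton} gives
\[
\iota^*\evb_{3*}\gamma=\evb_{3*}\big(c_{top}(\mathrm{Ex})\cdot\gamma|_{\cK(\cZ')}\big),\qquad
\mathrm{Ex}=\pi_*(f^*N|_{\Sigma_3})/\pi_*f^*N ,
\]
for all $\gamma\in A^*(\cK(\cZ))$. By Corollary \ref{cor:local}(2), the restriction of $R^1\pi_*f^*T_{\cZ/B\Gm}$ to $\cK(\cZ')$ is an extension of $R^1\pi_*f^*N$ by $R^1\pi_*f^*T_{\cZ'/B\Gm}$. By \eqref{eq:four}, the two extra factors $c_{top}(\mathrm{Ex})$ and $c_{top}(R^1\pi_*f^*N)$ have product $c_{top}(\cR(N))$.
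\end{proof}

\begin{corollary}
The products $\star_F$ are commutative and associative.
\end{corollary}

\begin{proof}
The inertia stack of the total space of $F$ is a vector bundle over $\I\cZ$. Restriction to the zero section thus identifies the product $\star$ of the total space with $\star_F$, and we may assume $F=0$. Let $\cZ_M$ be the complement of the zero section in $\sO(n)^{\oplus M}$. It is quasi-affine over $X\times\PP(n,\dots,n)$, so it is an orbifold with stabilizers annihilated by $n$. Since $\cR(\sO(n))=0$ by \eqref{eq:h1}, Proposition \ref{prop:restrict} gives a multiplicative map $A^*_{st}(\cZ)\to A^*_{st}(\cZ_M)$. This map is bijective in codimension less than $M$, and $M$ is arbitrary.
\end{proof}

\subsection{Computation of the product for abelian monodromy}
The stack $X^{B(\mu_n^2)}$ parametrizes objects of $X$ with two commuting actions of $\mu_n$. Let $p_1,p_2,p_3\colon X^{B(\mu_n^2)}\to\I X$ record the first action, the second, and their product. The pullback to this stack of a vector bundle $F$ on $X$ is the sum of eigenbundles $F^{u,v}$, on which the two actions have ages $u$ and $v$. Let $\cK^{ab}(X)\subset\cK(X)$ be the open and closed substack where the group $H$ of Lemma \ref{lem:local} is abelian.

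\begin{proposition}\label{prop:abelian}
There is an isomorphism $X^{B(\mu_n^2)}\cong\cK^{ab}(X)$ under which $f^*F=\bigoplus_{u,v}F^{u,v}\boxtimes L(u,v)$, and under which $ev_1,ev_2,\evb_3$ induce the same pullbacks and pushforwards on Chow groups as $p_1,p_2,p_3$.
\end{proposition}

\begin{proof}
The bundles $L(\frac1n,0)$ and $L(0,\frac1n)$, with trivializations of their $n$th powers, define a morphism $\varphi\colon\cC\to B(\mu_n^2)$. It induces a bijection on torsion line bundles. So over a separable closure it identifies $\mu_n^2$ with the largest abelian quotient of $\pi_1(\cC)$ annihilated by $n$. By Lemma \ref{lem:local}, composition with $\varphi$ is an isomorphism onto $\cK^{ab}(X)$. The formula for $f^*F$ follows.

The map $\varphi\sigma_j$ is the one induced by $\lambda\mapsto(\lambda,1)$, $(1,\lambda)$ or $(\lambda^{-1},\lambda^{-1})$, followed by translation by a $k$-point of the group stack $B(\mu_n^2)$. It remains to see that translations act trivially on $A^*(X^{B(\mu_n^2)})$. By Kummer theory they all belong to one family of automorphisms parametrized by $\Gm^2$, and this family contains the identity. Every class on $\Gm^2\times X^{B(\mu_n^2)}$ is pulled back from the second factor, so all $k$-points of the family induce the same map.
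\end{proof}

\begin{corollary}\label{cor:abelian}
For every orbifold $X$, the untwisted sector $A^*(X)$ acts on $A^*_{st}(X)$ by pullback and ordinary multiplication. If the stabilizers of $X$ are abelian, then $\cK(X)$ is isomorphic to $\II X:=\I X\times_X\I X$, and
\[
\alpha\star\beta=p_{3*}\Big(p_1^*\alpha\cdot p_2^*\beta\cdot\prod_{u+v>1}c_{top}(T_X^{u,v})\Big).
\]
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:abelian} with \eqref{eq:h1}. For the first assertion, note that $H$ is cyclic when the first marking is untwisted, and that only $u=0$ occurs there.
\end{proof}

\begin{remark}
The isomorphism $\cK(X)\cong\II X$ can fail for nonabelian stabilizers. Take $k=\QQ$. By Belyi's theorem \cite{belyi}, the elliptic curve with $j$-invariant $\sqrt[3]2$ is a quotient $C/G'$, where $C\to\PP^1_{\overline\QQ}$ is a Galois cover branched over $0,1,\infty$ with group $G\supset G'$. A Galois automorphism that fixes the corresponding geometric component of $\cK(BG)$ must fix $\sqrt[3]2$, which lies in no cyclotomic field. But the Galois action on the geometric components of $\II BG$ factors through the cyclotomic character. For this reason our blow-up formula is written on $\cK(Y)$.
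\end{remark}

\section{Stringy Chow rings of weighted blow-ups}

\subsection{Background on weighted blow-ups}
The constructions of this subsection are due to \cite{QR}. Let $X$ be an orbifold and let $\sI_\bullet=(\sO_X=\sI_0\supset\sI_1\supset\cdots)$ be a Rees algebra on $X$. The following is in force from now on.

\begin{assumption}\label{a:regular}
The substack $Y=V(\sI_1)$ is smooth. \'Etale locally near each point of $Y$ there are a regular sequence $z_1,\dots,z_m$ with $m\geq1$, and positive integers $a_1,\dots,a_m$ invertible in $k$, such that each $\sI_j$ is generated by the monomials $\prod z_l^{b_l}$ with $\sum a_lb_l\geq j$.
\end{assumption}

The $a_l$ are the \emph{weights}. The graded $\sO_Y$-algebra $\sC=\bigoplus\sI_j/\sI_{j+1}$ is locally a polynomial algebra on the classes of the $z_l$. Let $N_a$ be the vector bundle on $Y$ dual to the degree $a$ part of $\sC_+/\sC_+^2$. On a variety the $z_l$ can be found Zariski locally: lifts of local bases of the $N_a^\vee$ generate $\sC$, and hence $\sI_\bullet$ by Krull's intersection theorem. So for varieties in characteristic zero our assumption is \cite[Assumption 3.1.1]{KLWX}.

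Put $\sI_j=\sO_X$ for $j<0$, and let
\[
\cD=\Big[\Spec_X\Big(\bigoplus_{j\in\ZZ}\sI_j\Big)\Big/\Gm\Big].
\]
We normalize $\sO(1)$ so that elements of degree $j$ are sections of $\sO(j)$, and we let $s$ be the element $1$ placed in degree $-1$. Locally near $Y$ the map $(z_1,\dots,z_m)$ to $\AA^m$ is smooth, and base change from $\AA^m$ gives
\[
\bigoplus_{j\in\ZZ}\sI_j=\sO_X[s,w_1,\dots,w_m]/(z_l-s^{a_l}w_l)_{l},\qquad\deg w_l=a_l .
\]
Thus $\cD$ is smooth, and it is affine over $X\times B\Gm$. Its open substack $\{s\neq0\}$ is $X$. It has smooth closed substacks
\[
\cE=V(s)=[\Spec_Y\sC/\Gm],\qquad \cA=V(w)=Y\times[\AA^1/\Gm],\qquad \cB=\cA\cap\cE=Y\times B\Gm ,
\]
where the ideal of $\cA$ is generated by all elements of positive degree. Their normal bundles satisfy
\begin{equation}\label{eq:normal}
N_{\cE/\cD}=\sO(-1),\qquad N_{\cA/\cD}|_\cB=\bigoplus_aN_a\otimes\sO(a),\qquad N_{\cB/\cD}=\sO(-1)\oplus\bigoplus_aN_a\otimes\sO(a).
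\end{equation}
The \emph{weighted blow-up} is $\cX=\cD\setminus\cA$. It is the stacky Proj of $\sI_\bullet$, and it is proper over $X$.

Choose $n=n_0n_1\geq2$ invertible in $k$, where $n_0$ annihilates the stabilizers of $X$ and $n_1$ is divisible by all the weights. The $n_0$th power of an automorphism of a point of $\cX$ is trivial or lies in some $\mu_{a_l}\subset\Gm$. So $\cX$ is an orbifold with stabilizers annihilated by $n$, and Section \ref{s:stringy} applies to all the stacks above.

\subsection{Description of the stringy Chow ring}\label{s:description}

\subsubsection{Sectors}
For $x\in\Lambda$, let $\I^x\cZ\subset\I\cZ$ be the open and closed substack where $\sO(-1)$ has age $x$. We have $\I^x\cB=\I Y\times B\Gm$, with Chow ring $A^*(\I Y)[t]$. Also $\I^x\cA=\I^x\cB$ for $x\neq0$, and $\I^0\cA=\I Y\times[\AA^1/\Gm]$. We write $i$ for both inclusions $Y\to X$ and $\I Y\to\I X$.

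\begin{lemma}\label{lem:sectors}
For $x\neq0$, restriction to $\I^x\cB$ is an isomorphism $A^*(\I^x\cD)\cong A^*(\I Y)[t]$. Restriction to $\I X$ and $\I^0\cB$ is an isomorphism
\[
A^*(\I^0\cD)\cong\{(\gamma,q)\in A^*(\I X)\times A^*(\I Y)[t]\ :\ i^*\gamma=q(0)\}.
\]
\end{lemma}

\begin{proof}
The stack $\I^x\cE$ is the fixed locus of $\mu_n$ acting on the affine $\I^x\cB$-stack $\cE\times_\cB\I^x\cB$. Locally on $\I Y$, lift a homogeneous eigenbasis of $\sC_+/\sC_+^2$ to homogeneous eigenvectors in $\sC$. These generate $\sC$ freely, and the fixed locus is cut out by those that are not invariant. So $\I^x\cE=[\Spec\sC'/\Gm]$, where $\sC'$ is a graded algebra on $\I Y$ that is locally polynomial on generators of positive degree.

Filter $\sC'$ by the subalgebras generated in degrees at most $a$, for $a=0,1,\dots$. This exhibits $\I^x\cE\to\I^x\cB$ as a tower of torsors under vector bundles, as in \cite[Sec 3]{AO}. By homotopy invariance, restriction to the zero section is an isomorphism $A^*(\I^x\cE)\cong A^*(\I Y)[t]$. If $x\neq0$, the section $s$ of $\sO(-1)$ vanishes on $\I^x\cD$. Hence $\I^x\cD=\I^x\cE$, and the first claim follows.

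By Corollary \ref{cor:local}(3), $\I^0\cE$ is a smooth divisor in $\I^0\cD$ with normal bundle $\sO(-1)$ and complement $\I X$. So there is an exact sequence
\[
A^*(\I Y)[t]\to A^*(\I^0\cD)\to A^*(\I X)\to0,
\]
and the two restrictions of the image of a polynomial $q$ are $(0,-tq)$. The two restrictions $(\gamma,q)$ of an arbitrary class satisfy $i^*\gamma=q(0)$, as one sees by restricting first to $\I^0\cA$. Multiplication by $-t$ is a bijection onto the polynomials without constant term, so the second claim follows from the exact sequence.
\end{proof}

Let $N_a^u$ be the eigenbundle of age $u$ in the pullback of $N_a$ to $\I Y$, and define
\[
P_x(t)=\prod_a\be\big(N_a^{\{ax\}},a\big)\in A^*(\I Y)[t].
\]
On $\I^x\cB$ the bundle $\sO(a)$ has age $\{-ax\}$. By \eqref{eq:normal} and Corollary \ref{cor:local}(3), $P_x$ is therefore the top Chern class of the normal bundle of $\I^x\cA$ in $\I^x\cD$.

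\subsubsection{Product}
For $x,y\in\Lambda$ define, on $\cK(Y)$,
\begin{equation}\label{eq:C}
M_a^{x,y}=R^1\pi_*\big(f^*N_a\otimes L(x,y)^{-a}(-\Sigma_3)\big),\qquad
C_{x,y}(t)=(-t)^{\lfloor x+y\rfloor}\prod_a\be(M_a^{x,y},a).
\end{equation}
The proof below shows that the $M_a^{x,y}$ are vector bundles. Let $\cS=\bigoplus_{x\in\Lambda}A^*(\I Y)[t]\,e_x$, with the $\ZZ[t]$-bilinear product
\begin{equation}\label{eq:S}
\alpha e_x\star\beta e_y=\evb_{3*}\Big(ev_1^*\alpha\cdot ev_2^*\beta\cdot c_{top}(R^1\pi_*f^*T_Y)\cdot C_{x,y}(t)\Big)\,e_{\{x+y\}} .
\end{equation}
If $\alpha$ is a homogeneous class on a component $Z$ of $\I Y$, we give $\alpha t^je_x$ the degree
\begin{equation}\label{eq:age}
\deg\alpha+j+\operatorname{age}(Z)+x+\sum_{a,u}\rk(N_a^u|_Z)\,\{u-ax\}.
\end{equation}

\begin{theorem}\label{thm:formula}
The subgroup
\[
\cF=\Big\{\Big(\gamma,\ \sum_xq_xe_x\Big)\ :\ i^*\gamma=q_0(0)\Big\}\subset A^*_{st}(X)\times\cS
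\]
is a subring, the subgroup
\[
\cJ=\Big\{\Big(i_*q_0(0),\ \sum_xP_xq_xe_x\Big)\ :\ q_x\in A^*(\I Y)[t]\Big\}
\]
is an ideal of $\cF$, and $A^*_{st}(\cX)\cong\cF/\cJ$ as graded rings.
\end{theorem}

\begin{proof}
We first identify $\cS$. The stack $\cK(\cB)$ is the disjoint union, over $(x,y)\in\Lambda^2$, of copies of $\cK(Y)\times B\Gm$ on which $f^*\sO(-1)=\sO(-1)\boxtimes L(x,y)$. On such a copy, $ev_1$, $ev_2$, $\evb_3$ are the products of the corresponding maps for $Y$ with the identity of $B\Gm$. They land in $\I^x\cB$, $\I^y\cB$ and $\I^{\{x+y\}}\cB$. We have $T_{\cB/B\Gm}=T_Y$. The projection formula and \eqref{eq:h1} give
\[
\cR(\sO(-1))=\sO(-1)^{\oplus\lfloor x+y\rfloor},\qquad \cR(N_a\otimes\sO(a))=M_a^{x,y}\otimes\sO(a).
\]
So for $N=N_{\cB/\cD}$ we have $c_{top}(\cR(N))=C_{x,y}$ by \eqref{eq:normal}. Thus $\cS$ is $A^*(\I\cB)$ with the product $\star_N$.

Now apply Proposition \ref{prop:restrict} to the open substack $X$ and the closed substack $\cB$ of $\cD$. We obtain a multiplicative map $A^*_{st}(\cD)\to A^*_{st}(X)\times\cS$. By Lemma \ref{lem:sectors} it is an isomorphism onto $\cF$.

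Apply the same proposition to the open substack $\cX\subset\cD$. The resulting ring homomorphism $A^*_{st}(\cD)\to A^*_{st}(\cX)$ is surjective by excision, and its kernel is the image of pushforward from $\I\cA$. Let $q_x\in A^*(\I^x\cA)=A^*(\I Y)[t]$. By the self-intersection formula, its pushforward restricts to $P_xq_x$ on $\I^x\cB$. On the open substack $\I X$ it restricts to $i_*q_0(0)$ if $x=0$, and to zero otherwise. So the kernel is $\cJ$.

Finally, ages on $\I\cX$ and $\I X$ can be computed from $T_{\cD/B\Gm}$, and the age of this bundle is locally constant on $\I\cD$. Computing it along $\I^x\cB$ with \eqref{eq:normal} gives the shift in \eqref{eq:age}.
\end{proof}

In this description a class in $A^*(\cX)$ is represented by a pair $(\gamma,q)\in A^*(X)\times A^*(Y)[t]$ with $q(0)=i^*\gamma$. By Corollary \ref{cor:abelian}, it acts on the summand
\begin{equation}\label{eq:summand}
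A^*(\I^x\cX)=A^*(\I Y)[t]/(P_x),\qquad x\neq0,
\end{equation}
as multiplication by the pullback of $q$. The class $c_1(\sO(1))=(0,t)$ is again denoted $t$.

\begin{example}\label{ex:variety}
If $Y$ has abelian stabilizers, Proposition \ref{prop:abelian} and \eqref{eq:h1} turn \eqref{eq:C} into
\[
M_a^{x,y}=\bigoplus_{\{u-ax\}+\{v-ay\}\geq1}N_a^{u,v}\qquad\text{on }\II Y .
\]
If $X$ is a variety, then $\I Y=\cK(Y)=Y$ and only $u=v=0$ occurs. Suppose also that $Y$ is connected with set of weights $W$, and put $\be_a=\be(N_a,a)$. Since $\lceil u\rceil=u+\{-u\}$, in the notation \eqref{eq:W} we get
\begin{equation}\label{eq:variety}
P_x=\prod_{a\in W_x}\be_a,\qquad C_{x,y}=(-t)^{\lfloor x+y\rfloor}\prod_{a\in W_{x,y}}\be_a .
\end{equation}
This is \cite[Prop 3.2.4]{KLWX}, where the sector indexed by $\zeta$ is our sector $x=\arg\zeta^{-1}$.
\end{example}

\subsection{Finite generation}

\subsubsection{Orbifolds}
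The integral Chow ring of an orbifold is usually nonzero in arbitrarily high degree. The following lemma takes the place of nilpotence. Its first part is standard.

\begin{lemma}\label{lem:bounded}
Let $Z\to X$ be a representable morphism of orbifolds.
\begin{enumerate}
\item The ring $A^*(Z)/A^{>0}(X)A^*(Z)$ vanishes in large degree.
\item If $\epsilon\in A^*(Z)$ is homogeneous of positive degree and $A^*(Z)/(\epsilon)$ is a finite $A^*(X)$-module, then so is $A^*(Z)$.
\item If $A^*_{st}(Z)$ is a finitely generated $A^*(X)$-algebra, then it is a finite $A^*(X)$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a vector bundle $F$ on $X$, say of rank $r$, whose frame bundle is an algebraic space. Let $Z_j\to Z$ parametrize $j$ independent vectors in $F$. Then $Z_{j+1}$ is the complement in $F|_{Z_j}$ of a trivial subbundle of rank $j$, so $A^*(Z_{j+1})=A^*(Z_j)/(c_{r-j}(F))$. The ring in (1) is therefore a quotient of the Chow ring of the algebraic space $Z_r$. This proves (1).

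By (1), $\epsilon$ is nilpotent modulo $A^{>0}(X)$, and (2) follows from the graded Nakayama lemma.

For (3), apply (1) to $\I Z$. The ring $A^*_{st}(Z)/A^{>0}(X)A^*_{st}(Z)$ lives in finitely many nonnegative degrees, and its degree zero part is a finitely generated group. If it is finitely generated as a ring, it is therefore finitely generated as a group. Now use Nakayama's lemma again.
\end{proof}

\begin{theorem}\label{thm:finite}
Suppose that each component of $Y$ has a weight greater than $1$. The following are equivalent.
\begin{enumerate}
\item $A^*_{st}(\cX)$ is a finitely generated $A^*(\cX)$-algebra.
\item $A^*_{st}(\cX)$ is a finite $A^*(\cX)$-module.
\item $A^*_{st}(X)$ and $A^*_{st}(Y)$ are finitely generated over $A^*(X)$, as algebras or equivalently as modules.
\item $A^*_{st}(\cX)$ is a finitely generated $A^*(X)$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:bounded}(3) gives (1)$\Rightarrow$(2) and the equivalence within (3). If (3) holds, then $\cF$ is a finite $A^*(X)[t]$-module, because it is an extension of $A^*(\I X)$ by finitely many copies of $A^*(\I Y)[t]$. So (3)$\Rightarrow$(4), and clearly (4)$\Rightarrow$(1).

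Assume (2), and let $Z$ be a component of $\I Y$. Choose $a>1$ and $u$ with $N_a^u|_Z\neq0$, and put $x=(u+1)/a$. As $n_0u\in\ZZ$, we have $x\in\Lambda\setminus\{0\}$. Since $\{ax\}=u$, the class $\epsilon=P_x(0)|_Z$ is homogeneous of positive degree. By \eqref{eq:summand}, $A^*(Z)/(\epsilon)$ is a quotient module of $A^*_{st}(\cX)$ on which $(\gamma,q)\in A^*(\cX)$ acts as $\gamma$. So it is finite over $A^*(X)$, and by Lemma \ref{lem:bounded}(2) so is $A^*(Z)$. Hence $A^*(\I Y)$ is finite over $A^*(X)$.

Likewise $A^*(\I X\setminus\I Y)$ is a quotient of $A^*_{st}(\cX)$ on which $(\gamma,q)$ acts as $\gamma$, so it is finite over $A^*(X)$. By excision $A^*(\I X)$ is finite too. This is (3).
\end{proof}

\subsubsection{Generation by fundamental classes}
For the rest of the paper $X$ is a smooth variety. Except in Remark \ref{rem:disconnected}, $Y$ is nonempty and connected, with set of weights $W\neq\{1\}$. We write $e_x\in A^*_{st}(\cX)$ for the fundamental class of $\I^x\cX$. Thus $e_0=1$, and $e_x=0$ if $W_x$ is empty. Put
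\[
R=i^*A^*(X),\qquad Q=A^*(Y)/A^{>0}(X)A^*(Y),\qquad\epsilon_a=c_{top}(N_a),\qquad\epsilon(S)=\prod_{a\in S}\epsilon_a\quad(S\subset W).
\]
We have $Q^0=\mathbb Z$, and the ideal $Q^{>0}$ is nilpotent. Induction on the degree shows that
\begin{equation}\label{eq:nakayama}
A^*(Y)=R\iff Q^{>0}=0,\qquad\qquad A^*(Y)=R[\epsilon_a]\iff Q^{>0}=\epsilon_aQ .
\end{equation}
For $x\in\Lambda\setminus\{0\}$, let $\fa_x\subset Q$ be the ideal generated by $\epsilon(W_x)$ and by the elements $\epsilon(W_{y,z})$ with $y,z\in\Lambda\setminus\{0\}$ and $y+z=x$. The next proposition describes the generating sets of $A^*_{st}(\cX)$.

\begin{proposition}\label{prop:indec}
Let $\Omega$ be a set of homogeneous classes on the twisted sectors of $\cX$.
\begin{enumerate}
\item $\Omega\cup\{1\}$ generates $A^*_{st}(\cX)$ as an $A^*(\cX)$-module if and only if the constant terms of the elements of $\Omega$ generate the group $\bigoplus_{x\neq0}\big(Q/\epsilon(W_x)Q\big)e_x$.
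\item $\Omega$ generates $A^*_{st}(\cX)$ as an $A^*(\cX)$-algebra if and only if these constant terms generate the group $\bigoplus_{x\neq0}(Q/\fa_x)e_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\overline A=A^*_{st}(\cX)/A^{>0}(\cX)A^*_{st}(\cX)$. In the ring \eqref{eq:summand}, the ideal generated by $A^{>0}(\cX)$ is the one generated by $t$ and $A^{>0}(X)$. So by \eqref{eq:variety},
\[
\overline A=\ZZ\oplus\bigoplus_{x\neq0}\big(Q/\epsilon(W_x)Q\big)e_x,
\]
and (1) is the graded Nakayama lemma. For $y,z\neq0$, the product in $\overline A$ is
\[
\alpha e_y\star\beta e_z=\begin{cases}\alpha\beta\,\epsilon(W_{y,z})\,e_{y+z}&\text{if }y+z<1,\\0&\text{if }y+z\geq1,\end{cases}
\]
since in the second case $C_{y,z}$ is divisible by $t$. By \eqref{eq:age} the twisted sectors have positive age, so they make up $\overline A^{>0}$. Therefore
\[
\overline A^{>0}/(\overline A^{>0})^2=\bigoplus_{x\neq0}(Q/\fa_x)e_x .
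\]
The set $\Omega$ generates the ring $\overline A$ exactly when it generates this group. By Nakayama's lemma, it generates $\overline A$ exactly when it generates the $A^*(\cX)$-algebra $A^*_{st}(\cX)$.
\end{proof}

We need a few facts about the notion of admissibility defined after \eqref{eq:W}.

\begin{lemma}\label{lem:admissible}
Let $W$ be a finite set of positive integers.
\begin{enumerate}
\item If $x=y+z$ with $|W_x|\geq2$ and $|W_{y,z}|\leq1$, then $y,z\in\frac1a\ZZ$ for some $a\in W_x$.
\item If $W$ is pairwise coprime, or if $|W|=2$, then $W$ is admissible.
\item If $W$ is admissible and contains $1$, then $W$ is pairwise coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $a\in W_{y+z}$ lies in $W_{y,z}$ exactly when $ay\notin\ZZ$. This proves (1).

The set $W$ is pairwise coprime exactly when $|W_x|\leq1$ for all $x\in(0,1)$, and then there is nothing to check. If $W=W_x=\{a,b\}$ with $a<b$, then $x\geq1/a>1/b$, and $y=1/b$ has $b\notin W_{y,x-y}$. This proves (2).

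For (3), suppose that distinct $a,b\in W$ have greatest common divisor $d>1$. Then $a,b\in W_{1/d}$. If $1/d=y+z$ with $y,z>0$, then $ay$ and $by$ are not both integers, so $W_{y,z}$ contains $a$ or $b$. It also contains $1$. Hence $W$ is not admissible.
\end{proof}

\begin{theorem}\label{thm:criterion}
Consider the condition
\begin{equation}\tag{$*$}
A^*(Y)=R[\epsilon_a]\quad\text{for each }a\in W\setminus\{1\}.
\end{equation}
\begin{enumerate}
\item The $e_x$ generate $A^*_{st}(\cX)$ as an $A^*(\cX)$-algebra if and only if either $i^*$ is surjective, or $(*)$ holds and $W$ is admissible.
\item The $e_x$ generate $A^*_{st}(\cX)$ as an $A^*(\cX)$-module if and only if either $i^*$ is surjective, or $(*)$ holds and $W$ is pairwise coprime.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:indec}, the $e_x$ generate the algebra exactly when $Q^{>0}\subset\fa_x$ for all $x\in\Lambda\setminus\{0\}$. They generate the module exactly when $Q^{>0}\subset\epsilon(W_x)Q$ for all such $x$. If $i^*$ is surjective, then $Q^{>0}=0$ and both conditions hold. So assume $Q^{>0}\neq0$. By nilpotence, $Q^{>0}\not\subset(Q^{>0})^2$.

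Suppose the $e_x$ generate the algebra. Let $a\in W\setminus\{1\}$ and take $x=1/a$. Then $a\in W_x$. If $x=y+z$ with $y,z>0$, then $\lceil ay\rceil+\lceil az\rceil=2$, so $a\in W_{y,z}$. Thus every generator of $\fa_x$ is divisible by $\epsilon_a$, and
\[
Q^{>0}\subset\fa_{1/a}\subset\epsilon_aQ\subset Q^{>0}.
\]
By \eqref{eq:nakayama} this is $(*)$. If admissibility failed at some $x\in(0,1)$, then $x$ would lie in $\Lambda$ and every generator of $\fa_x$ would be a product of at least two of the $\epsilon_a$. This would give $Q^{>0}\subset\fa_x\subset(Q^{>0})^2$, a contradiction.

Conversely, suppose that $(*)$ holds and $W$ is admissible, and let $x\in\Lambda\setminus\{0\}$. By \eqref{eq:nakayama}, it suffices to find a generator $\epsilon(S)$ of $\fa_x$ with $|S|\leq1$ and $1\notin S$. If $|W_x|\leq1$, take $S=W_x$. Otherwise $W$ is not pairwise coprime, so $1\notin W$ by Lemma \ref{lem:admissible}(3). Admissibility gives $x=y+z$ with $|W_{y,z}|\leq1$, and $y,z\in\Lambda$ by Lemma \ref{lem:admissible}(1). Take $S=W_{y,z}$. This proves (1).

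For (2), the inclusion $Q^{>0}\subset\epsilon(W_x)Q$ holds if $W_x$ is empty and fails if $|W_x|\geq2$. So $W$ must be pairwise coprime. In that case the nonempty sets $W_x$ with $x\neq0$ are exactly the singletons $\{a\}$ with $a\in W\setminus\{1\}$, and the remaining inclusions amount to $(*)$.
\end{proof}

\begin{corollary}\label{cor:old}
The $e_x$ generate the $A^*(\cX)$-algebra $A^*_{st}(\cX)$ if and only if $i^*$ is surjective, provided that one of the following holds:
\begin{enumerate}
\item $\epsilon_a\in R$ for some $a\in W\setminus\{1\}$, as happens if the center is split or if $|W|=1$;
\item two of the bundles $N_a$ with $a\in W\setminus\{1\}$ have different ranks;
\item $W$ is not admissible.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), $(*)$ implies that $A^*(Y)=R$. For a split center, $\epsilon_a$ is the restriction of the product of the classes of the subvarieties of weight $a$. If $W=\{a\}$, then $\epsilon_a=i^*[Y]$. For (2), if $Q^{>0}=\epsilon_aQ\neq0$, then $\rk N_a$ is the lowest degree occurring in $Q^{>0}$, which does not depend on $a$. Case (3) is immediate.
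\end{proof}

The presentation in \cite[Thm 3.3.5]{KLWX}, on the other hand, needs no splitting.

\begin{corollary}\label{cor:presentation}
Suppose $i^*$ is surjective. Choose homogeneous lifts of the $\be_a$ to $A^*(X)[t]$, and use them in \eqref{eq:variety} to define $\widetilde P_x$ and $\widetilde C_{x,y}$. Then $A^*_{st}(\cX)$ is the quotient of $A^*(X)[t,e_x]_{x\in\Lambda\setminus\{0\}}$ by the ideal generated by
\begin{enumerate}
\item[(i)] $t\cdot\ker i^*$ and $\widetilde P_0(t)-\widetilde P_0(0)+[Y]$;
\item[(ii)] $e_x\cdot\ker i^*$ and $\widetilde P_xe_x$, for $x\neq0$;
\item[(iii)] $e_xe_y-\widetilde C_{x,y}e_{\{x+y\}}$, for $x,y\neq0$, where $e_0=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $g\mapsto(g(0),i^*g)$ sends $A^*(X)[t]$ onto the part of $\cF$ with $x=0$, and its kernel is generated by $t\cdot\ker i^*$. By the projection formula, the corresponding part of $\cJ$ is generated by $([Y],P_0)$. So the quotient of $A^*(X)[t]$ by (i) is $A^*(\cX)$. By \eqref{eq:summand}, the quotient of $A^*(X)[t]e_x$ by (ii) is $A^*(\I^x\cX)$. The relations (iii) hold by \eqref{eq:S}, and they reduce every polynomial to an $A^*(X)[t]$-linear combination of the $e_x$. Hence there are no further relations.
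\end{proof}

\begin{remark}\label{rem:disconnected}
If $Y$ is disconnected, the proof of Proposition \ref{prop:indec} goes through with $\bigoplus_x(Q/\fa_x)e_x$ replaced by the direct sum of these groups over the components of $Y$. So the classes of the connected components of the twisted sectors generate the algebra exactly when each component of $Y$ with $W\neq\{1\}$ satisfies the condition in Theorem \ref{thm:criterion}(1).

The classes $e_x$ of the whole sectors generate exactly when, in addition, for each $x\neq0$ at most one component has $\fa_x\neq Q$. These classes need not be homogeneous, but Nakayama's lemma still applies. Indeed, the subalgebra they generate contains the image of the ideal $0\times t\cS$, and modulo this ideal the positive degree part of $A^*_{st}(\cX)$ is nilpotent.
\end{remark}

\subsection{Examples}
In this subsection $k=\CC$.

\begin{example}
Let $Y\subset X$ be smooth of codimension $m\geq2$, with ideal $\sI_1$, and let $M\subset\sI_1/\sI_1^2$ be a line subbundle with preimage $\sI_2\subset\sI_1$. Locally $\sI_1=(z_1,\dots,z_m)$ and $\sI_2=(z_m)+\sI_1^2$. So the Rees algebra generated by $\sI_1$ and $\sI_2$ satisfies Assumption \ref{a:regular}, with $W=\{1,2\}$ and $N_2=M^\vee$. The blow-up has a single twisted sector.

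First let $Y\cong\PP^1$ be a conic in $\PP^3$, and let $p$ be the class of a point of $Y$. The hyperplane class $h$ restricts to $2p$, so $i^*$ is not surjective. The conormal bundle $\sO(-2)\oplus\sO(-4)$ surjects onto $\sO(-1)$, and we take $M\cong\sO(-5)$ to be the kernel. The twisted sector has Chow ring $\ZZ[p,t]/(p^2,\,5p+2t)$, in which $p=-2t-2h$. Hence $e_{1/2}$ generates $A^*_{st}(\cX)$ over $A^*(\cX)$.

The same can happen when $i^*$ is not even rationally surjective. Let $Y=\PP^1\times\PP^1$ be a quadric in $\PP^3\subset\PP^5=X$. Its conormal bundle $\sO(-2,-2)\oplus\sO(-1,-1)^{\oplus2}$ has a subbundle $M=\sO(-2,-3)$, because a globally generated bundle of rank $3$ on a surface has a nowhere vanishing section. The classes $h=(1,1)$ and $\epsilon_2=(2,3)$ generate $A^1(Y)$, and hence the ring $A^*(Y)$. By Theorem \ref{thm:criterion}, $e_{1/2}$ is again a generator.
\end{example}

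\begin{proposition}\label{prop:sharp}
For each $m\geq2$ there are a smooth projective variety $X$ of dimension $m+1$ and a curve $Y\cong\PP^1$ in $X$ with the following properties. The map $i^*$ is not surjective, and for every set $W$ of $m$ positive integers, $Y$ supports a regular center with set of weights $W$ and with $N_a\cong\sO(1)$ for all $a\in W$. For this center, the $e_x$ generate the $A^*(\cX)$-algebra $A^*_{st}(\cX)$ if and only if $W$ is admissible.
\end{proposition}

\begin{proof}
Let $d=m+2$ and let $\omega$ be a primitive $d$th root of unity. Let $G\cong(\ZZ/d)^2\subset PGL_d$ be generated by $\mathrm{diag}(1,\omega,\dots,\omega^{d-1})$ and the cyclic shift. A lift $\tilde g\in GL_d$ of an element $g\neq1$ is conjugate, by a lift of another element of $G$, to $\lambda\tilde g$ for some $\lambda\neq1$. So its eigenspaces have dimension at most $d/2\leq d-2$. Hence the open set $U\subset\PP^{d-1}$ on which $G$ acts freely has complement of codimension at least $2$, and a general line $\ell$ lies in $U$.

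If such a line meets $g\ell$ for some $g\neq1$, then it is spanned by two points of the form $v$ and $gv$. Lines of this form make up a family of dimension at most $d-1$, whereas all lines make up a family of dimension $2d-4>d-1$. So a general $\ell$ is disjoint from its translates, and it maps isomorphically onto a curve $Y\subset U/G$. Let $X$ be a smooth projective compactification of $U/G$.

A line bundle on $X$ of degree $1$ on $Y$ would pull back to $\sO(1)|_U$ with a $G$-linearization. The action on $H^0(U,\sO(1))=\CC^d$ would then lift the two generators of $G$ to commuting matrices, which is impossible. So $i^*$ is not surjective.

Write $\ell$ as an intersection of $m$ hyperplanes and assign the elements of $W$ to them as weights. This gives a regular center on $U$, supported on $\ell$, with every $N_a\cong\sO(1)$. The \'etale map $U\to X$ identifies the infinitesimal neighborhoods of $\ell$ with those of $Y$, so it carries this center to a regular center on $X$. Each $\epsilon_a$ is the class of a point, so $(*)$ holds. The last assertion now follows from Theorem \ref{thm:criterion}.
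\end{proof}

Together with Corollary \ref{cor:old}, this shows that the criterion of \cite{KLWX} holds for all connected regular centers with a given set of weights $W\neq\{1\}$ exactly when $|W|=1$ or $W$ is not admissible.

\begin{example}
Let $W=\{2,4,b\}$ with $b$ odd. The only $x\in(0,1)$ with $|W_x|\geq2$ is $1/2$, and by Lemma \ref{lem:admissible}(1) the only decomposition to test is $1/4+1/4$. The set $W_{1/4,1/4}$ contains $2$ and not $4$, and it contains $b$ exactly when $b\equiv1\pmod4$. So for one fixed curve in one fixed fourfold from Proposition \ref{prop:sharp}, the $e_x$ generate the stringy Chow ring of the $(2,4,b)$-weighted blow-up if and only if $b\equiv3\pmod4$.
\end{example}

\begin{remark}
For a split center, the ambient classes $\sum_xA^*(\cX)e_x$ form a subring of $A^*_{st}(\cX)$ \cite[Prop 3.3.2]{KLWX}. This also fails in general. Take $W=\{2,4\}$ in Proposition \ref{prop:sharp}. By Theorem \ref{thm:criterion} the ambient classes form a proper subgroup, yet they generate the whole ring.
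\end{remark}

\end{document}
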